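\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\Gm{{\mathbb G_{\mathrm m}}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fk{{\mathfrak k}}
\def\fa{{\mathfrak a}}
\def\cY{{\mathcal Y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[GCDs and the DML Problem for Subvarieties]
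{Greatest Common Divisors and the Dynamical Mordell--Lang Problem for Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{YZ26}, Yang and Zhong connected dynamical GCD problems with a question of Xie, which asks for the set of $n$ such that the $n$-th image of one subvariety meets another. They answered it for automorphisms lying in an algebraic group, and for a system built from three polynomials in one variable.

Here we answer Xie's question, for subvarieties of any dimension, for all endomorphisms of abelian varieties and of algebraic tori. For abelian varieties the set is a finite union of arithmetic progressions. The same holds for toric endomorphisms of complete toric varieties and for polarized endomorphisms of non-uniruled varieties. For tori the answer is different: the sets that occur are exactly the finite intersections of sets on which two greatest common divisors of linear recurrence sequences differ.

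The proofs use the recent solution of the Zilber--Pink conjecture. The main new ingredient is a converse to it, which shows that likely intersections with algebraic subgroups do occur, without any non-degeneracy hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background}

Bugeaud, Corvaja and Zannier \cite{BCZ03} showed that $\gcd(a^n-1,b^n-1)$ grows subexponentially when $a,b\geq2$ are multiplicatively independent. Ailon and Rudnick \cite{AR04} proved a stronger statement for polynomials. They also conjectured that, for instance, $\gcd(2^n-1,3^n-1)=1$ for infinitely many $n$. Hsia and Tucker \cite{HT17} replaced powers by iterates and studied the equations $f^n(x)=g^n(x)=c(x)$. Yang and Zhong \cite{YZ26} then observed that the solvability of these equations is a case of a general question of Xie.

For an endomorphism $f$ of a variety $X$ and subsets $Z,V\subseteq X$, define the \emph{return set}
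\[
R_f(Z,V)=\{n\in\N : f^n(Z)\cap V\neq\emptyset\}.
\]
We work over $\C$, which is no restriction in characteristic $0$. An endomorphism of a variety is any morphism from it to itself, and a single integer counts as an arithmetic progression.

\begin{question}[{\cite[Question 9.13(i)]{Xie23}}]\label{qu:xie}
Suppose that $Z$ and $V$ are closed and irreducible, with $\dim Z+\dim V<\dim X$. What is the structure of $R_f(Z,V)$? Must it be a finite union of arithmetic progressions?
\end{question}

When $Z$ is a point, this is the dynamical Mordell--Lang conjecture, which is known for \'etale maps \cite{BGT10}. Much less is known when $\dim Z>0$, because the point of $Z$ that reaches $V$ may change with $n$. Yang and Zhong gave a positive answer for automorphisms of projective varieties that lie in an algebraic group, and for the equations above when $f,g,c$ are polynomials \cite[Theorems 1.13 and 1.14]{YZ26}. In the first case the iterates have bounded degree, and in the second $Z$ and $V$ are curves. G.-R. Zhang \cite{Zha26} studied the polynomial problem with two independent exponents.

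In the other direction, Lee and Nam realized the composite numbers as a return set on $\mathbb A^5$ \cite[Example 1.12]{YZ26}. Bell \cite{Bel26} extended their construction to the squares, and indeed to all bounded Diophantine sets, and deduced that emptiness of a return set is undecidable. An answer to Question~\ref{qu:xie} must therefore depend on the class of maps. We treat the class from which the Mordell--Lang problem originates.

\subsection{A Positive Answer for Complete Varieties}

No condition on dimensions is needed in any of our results.

\begin{thm}\label{thm:complete}
Let a semiabelian variety $G$ act with finitely many orbits on a complete variety $X$. Let $f$ be an endomorphism of $X$ satisfying $f(g\cdot x)=\phi(g)\cdot f(x)$ for a homomorphism $\phi:G\to G$. Then $R_f(Z,V)$ is a finite union of arithmetic progressions for all closed $Z,V\subseteq X$.
\end{thm}

\begin{cor}\label{cor:complete}
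The same conclusion holds for
\begin{enumerate}
\item every endomorphism of an abelian variety;
\item every toric endomorphism of a complete toric variety;
\item every product of power, Chebyshev and Latt\`es maps on $(\P^1)^d$;
\item every polarized endomorphism of a non-uniruled projective variety.
\end{enumerate}
\end{cor}

\subsection{Connection to GCD Problems}

Completeness is essential in Theorem~\ref{thm:complete}. Without it, greatest common divisors appear. The next example uses power maps in the manner of \cite[Lemma 4.1]{YZ26}.

\begin{example}
On $\Gm^4$, let $f(x_1,x_2,x_3,x_4)=(x_1^2,x_2^3,x_3,x_4)$. Let $Z$ be the curve $\{(x,x,x,x-1)\}$ and $V$ the surface $\{x_1=x_2=x_3\}$. Then
\[
R_f(Z,V)=\{n:\gcd(2^n-1,3^n-1)\neq1\}.
\]
The Ailon--Rudnick conjecture for $2$ and $3$ says that this return set has infinite complement.
\end{example}

Our main theorem says that this is the only new phenomenon. By a \emph{recurrence} we mean an integer sequence satisfying a monic linear recurrence relation over $\Z$. We put $\gcd(0,\dots,0)=0$.

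\begin{defn}
A \emph{basic GCD set} is a set
\[
\{n\in\N:\gcd(a_1(n),\dots,a_r(n))\neq\gcd(b_1(n),\dots,b_s(n))\},
\]
where the $a_i$ and $b_j$ are recurrences. A \emph{GCD set} is a finite intersection of basic GCD sets.
\end{defn}

\begin{thm}\label{thm:gcd}
Let $f$ be an endomorphism of a torus or an abelian variety $G$, and let $Z,V\subseteq G$ be constructible. Then $R_f(Z,V)$ is a GCD set.

Conversely, every GCD set is a return set of constructible subsets of a power of any given elliptic curve. It is also a return set of closed irreducible subvarieties $Z,V$ of a torus $G$ with $\dim Z+\dim V<\dim G$.
\end{thm}

For instance, the complement of the powers of $2$ occurs, being defined by $\gcd(n,2^n)\neq n$. On the other hand, the squares, the primes and the powers of $2$ do not occur, because the following part of the dynamical Mordell--Lang conjecture survives.

\begin{cor}\label{cor:ap}
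In the first part of Theorem~\ref{thm:gcd}, every sufficiently large element of $R_f(Z,V)$ lies in an infinite arithmetic progression contained in $R_f(Z,V)$.
\end{cor}

\subsection{A Converse to the Zilber--Pink Theorem}

Groups are written additively, and a \emph{subgroup} is an algebraic subgroup, not necessarily connected. A \emph{torsion coset} is a translate of a connected subgroup by a torsion point. For an irreducible $W\subseteq G$, let $\langle W\rangle$ be the smallest torsion coset containing $W$. For a subgroup $H$, let $W/H$ be the Zariski closure of the image of $W$ in $G/H$, and put
\[
r_W(H)=\dim W/H .
\]
The \emph{defect} of $W$ is $\dim\langle W\rangle-\dim W$. An irreducible subvariety of $W$ is \emph{optimal} if every larger irreducible subvariety of $W$ has larger defect.

\begin{thm}[Zilber--Pink]\label{thm:zp}
An irreducible subvariety $W$ of a complex semiabelian variety has finitely many optimal subvarieties. Consequently, there is a finite union $E$ of proper torsion subcosets of $\langle W\rangle$ such that every subgroup $H$ meeting $W\setminus E$ satisfies $r_W(H)=r_{\langle W\rangle}(H)$.
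\end{thm}

For abelian varieties, the first sentence is \cite{OAI26a} together with \cite{BD22}. In general it follows from \cite{OAI26b}; see the introduction of \cite{DO26}, which also records an announcement by Alp\"oge and a collaborator. The papers \cite{OAI26a,OAI26b} are recent preprints, and all our main results depend on them through this statement. For the second sentence, suppose $r_W(H)<r_{\langle W\rangle}(H)$. Then each component of $W\cap H$ has smaller defect than $W$. It therefore lies in an optimal subvariety $W_1$ with $\langle W_1\rangle\neq\langle W\rangle$.

Theorem~\ref{thm:zp} tells us when an intersection cannot occur. To determine a return set we must also know when it does occur. On a complete variety, compactness provides this. On a torus or an open subset, all the expected points might lie on the boundary, and this is the real difficulty in Theorem~\ref{thm:gcd}. The next two theorems resolve it. In both, $G$ is a torus or an abelian variety with a fixed projective embedding.

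\begin{thm}\label{thm:surj}
For each $D$ there is a finite set $\mathcal K$ of proper subgroups of $G$ with the following property. Let $W'\subsetneq W$ be closed subsets of degree at most $D$, where $W$ is irreducible and lies in no coset of a proper subgroup. Let $H$ be a subgroup contained in no member of $\mathcal K$. If $W\to G/H$ is dominant, then $W\setminus W'\to G/H$ is surjective.
\end{thm}

\begin{thm}\label{thm:converse}
Let $W'\subsetneq W$ be closed subsets of $G$, with $W$ irreducible. There is a finite union $E$ of proper torsion subcosets of $\langle W\rangle$ such that every subgroup $H$ which meets $\langle W\rangle\setminus E$ and satisfies $r_W(H)=r_{\langle W\rangle}(H)$ meets $W\setminus W'$.
\end{thm}

The closest earlier work is that of Dill and Gallinaro \cite{DG25}. They proved statements of both kinds, without using Theorem~\ref{thm:zp}, for a fixed subvariety $W$ of a torus and $W'=\emptyset$. They assume that $W$ is \emph{geometrically non-degenerate}, meaning that $r_W(H)=\min(\dim W,\codim H)$ for all $H$. This excludes the products $Z\times V$ that arise in Question~\ref{qu:xie}. We handle degeneracy by rescaling $G$ along a flag of subgroups adapted to $H$.

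\begin{rmk}
We do not prove Theorems~\ref{thm:gcd}, \ref{thm:surj} and~\ref{thm:converse} for semiabelian varieties having both a toric and an abelian part, since the degree estimate of Section~\ref{sec:degree} does not cover them.
\end{rmk}

\subsection{Outline of the paper}

In Section~\ref{sec:degree}, we determine the degree of a varying homomorphism on a fixed subvariety up to a bounded factor. In Section~\ref{sec:likely}, we compare this degree with the number of points that can be lost in one fiber, and prove Theorems~\ref{thm:surj} and~\ref{thm:converse}. In Section~\ref{sec:return}, we deduce the results on return sets. The proof of Theorem~\ref{thm:complete} is independent of Sections~\ref{sec:degree} and~\ref{sec:likely}.

\section{Degrees of Homomorphisms on a Subvariety}\label{sec:degree}

In this section and the next, $G$ is a torus or an abelian variety. We put $\kappa=1$ in the first case and $\kappa=2$ in the second. Lie algebras are denoted by Gothic letters.

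\subsection{Preliminaries on bounded sequences}

For an irreducible $Y\subseteq G$, let $G_Y$ be the connected subgroup generated by $Y-Y$. Since $G$ has countably many subgroups, a very general choice is general for all of them at once. For example, a very general linear section $Y_1\subseteq Y$ of dimension $k\geq1$ is irreducible and satisfies $r_{Y_1}=\min(k,r_Y)$.

Most objects below depend on an index $n$, which we suppress, and we pass to subsequences freely. An object is \emph{fixed} if it does not depend on $n$. The constants in $\ll$ are fixed. A sequence of points in an irreducible variety is \emph{generic} if each proper closed subset contains only finitely many terms.

A sequence of closed subsets is \emph{bounded} if the sum of the degrees of their components is bounded. Boundedness is preserved by translations, by intersections, and by closures of images and preimages under fixed morphisms. Let $Y$ be bounded and irreducible, and let $\pi$ be any sequence of homomorphisms. The \emph{critical locus} of $\pi|_Y$ is the set where $Y$ is singular or $d\pi|_Y$ has less than its generic rank. It is bounded, however large $\pi$ is, because $d\pi$ is just a linear map on $\fg$.

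The \emph{class} of $Y$ is its homology class if $G$ is abelian, and its weighted tropicalization if $G$ is a torus. The class determines the function $r_Y$, and hence $G_Y$. It also determines the degree of $Y\to G/H$ when $\codim H=\dim Y$; for tori see \cite{ST08}. In an algebraic family over an irreducible base, the class is constant on a dense open set. For tori, this is seen by specializing the finitely many Gr\"obner bases that compute the tropicalization of the generic member. Hence, along a subsequence, a bounded sequence of irreducible subvarieties consists of the fibers over a generic sequence in one family of irreducible subvarieties of fixed class.

\subsection{Weighted flags}

A quotient $B$ of dimension $k$ carries a normalized invariant $k$-form, unique up to a scalar of absolute value $1$. It is $\bigwedge dy_i/y_i$ if $B=\Gm^k$. If $B$ is abelian, it is $\bigwedge dz_i$ in linear coordinates for which the period lattice has covolume $1$. For a connected subgroup $T$ and a subgroup $H$, let $\omega_{T,H}$ be the pullback to $\ft$ of the normalized form of $T/(T\cap H)$.

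\begin{lem}\label{lem:forms}
Give $\fg$ a Hermitian norm.
\begin{enumerate}
\item We have $\|\omega_{G,H}\|\geq\|\omega_{G,H+T}\|\,\|\omega_{T,H}\|$.
\item For each $C$, only finitely many subgroups $H$ satisfy $\|\omega_{G,H}\|\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $K=H+T$. Normalized forms are multiplicative in exact sequences of connected groups. So $\omega_{G,H}=\omega_{G,K}\wedge\omega'$ with $\omega'|_{\ft}=\omega_{T,H}$. The form $\omega_{G,K}$ is decomposable with kernel $\fk\supseteq\ft$, and the norm of the product is $\|\omega_{G,K}\|\,\|\omega'|_{\fk}\|$.

(2) The sublattice $H^1(G/H,\Z)\subseteq H^1(G,\Z)$ determines $H$. Up to a constant, its Pl\"ucker vector is $\omega_{G,H}$ for tori and $\omega_{G,H}\wedge\overline{\omega}_{G,H}$ for abelian varieties.
\end{proof}

Fix a Hermitian norm $|\cdot|$ on $\fg$. A \emph{weighted flag} $\lambda$ consists of connected subgroups and real numbers
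\[
G=G_0\supsetneq G_1\supsetneq\dots\supsetneq G_m=0,\qquad \lambda_1\geq\dots\geq\lambda_m>0 .
\]
Let $q_i:G\to G/G_i$ be the quotient map. Put $A_i=G_{i-1}/G_i$, and identify $\fa_i$ with the orthogonal complement of $\fg_i$ in $\fg_{i-1}$. Let $D_\lambda$ act on $\fa_i$ as multiplication by $\lambda_i$, and put $\|v\|_\lambda=|D_\lambda v|$. For integers $a=(a_1,\dots,a_m)$, with $a_0=0$, write
\[
\lambda^{[a]}=\prod_{i=1}^m\lambda_i^{a_i-a_{i-1}}=\lambda_m^{a_m}\prod_{i<m}\Big(\frac{\lambda_i}{\lambda_{i+1}}\Big)^{a_i}.
\]
This is non-decreasing in $a_1,\dots,a_{m-1}$. Finally, put $\vol_\lambda Y=\lambda^{[a]}$ with $a_i=r_Y(G_i)$.

Let $\theta$ be a fixed decomposable multivector, and let $a_i$ be the dimension of the image of its span in $\fg/\fg_i$. A basis of the span adapted to the flag gives
\begin{equation}\label{eq:theta}
\|\theta\|_\lambda\ll\lambda^{[a]}.
\end{equation}
For a subgroup $K$, put $j_i=\codim(K+G_i)$, and let $K_i$ be the image of $K\cap G_{i-1}$ in $A_i$. Applying Lemma~\ref{lem:forms}(1) to $A_i\subseteq G/G_i$ for each $i$ gives
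\begin{equation}\label{eq:graded}
\|\omega_{G,K}\|_\lambda\geq\lambda^{[-j]}\prod_i|\omega_{A_i,K_i}| .
\end{equation}

\begin{lem}\label{lem:degree}
Fix a flag and a connected subgroup $T$.
\begin{enumerate}
\item Let $Y$ be bounded and irreducible, contained in a coset of $T$, with $\dim Y=r_T(H)$. For all weights, the degree of $Y$ over the corresponding coset of $T/(T\cap H)$ is $\ll(\|\omega_{T,H}\|_\lambda\vol_\lambda Y)^\kappa$.
\item Let $W$ be fixed and irreducible, with $\dim W=\codim H=k$. Then $\deg(W\to G/H)\gg\|\omega_{G,H}|_W\|^\kappa$, for any norm on the space of restrictions to $W$ of invariant $k$-forms.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G$ is abelian. The degrees are then the integrals of $|\omega|^2$ for the forms $\omega$ in question, which proves (2). In (1), the degree is at most $\|\omega_{T,H}\|^2_\lambda$ times the Riemannian volume of $Y$ for $\|\cdot\|_\lambda$. The K\"ahler form of this metric is at most $\sum\lambda_i^2\beta_i$, where $\beta_i$ is pulled back from $G/G_i$. The integral $\int_Y\prod\beta_i^{b_i}$ is bounded, and it vanishes unless $b_1+\dots+b_i\leq r_Y(G_i)$ for all $i$. This proves (1).

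Suppose that $G$ is a torus. By \cite{ST08}, the degree in (1) is at most $\sum m_\sigma|\omega_{T,H}(\theta_\sigma)|$. Here $\sigma$ runs over the maximal cones of the tropicalization of $Y$, with multiplicity $m_\sigma$ and primitive multivector $\theta_\sigma$. There are finitely many possible classes, and $\dim q_i(\sigma)\leq r_Y(G_i)$. So (1) follows from \eqref{eq:theta}.

For (2), take a simple normal crossing compactification of the smooth locus of $W$. Let $\omega$ be a real combination of the forms $\bigwedge dx_i/x_i$ of degree $k$. Its cohomology class lies in $F^k\cap\overline{F^k}$. If its $k$-fold residues at the corners all vanish, the class also has weights less than $2k$, so it is zero. Then $\omega|_W=0$, since global logarithmic forms inject into cohomology \cite{Del71}. Hence the largest absolute value of a residue is a norm on these restrictions. At a corner, $W\to G/H$ is given by monomials times units, and the residue of $\omega_{G,H}$ is the determinant of the matrix of exponents. If this is nonzero, a change of coordinates makes the units constant. Its absolute value is then a local degree, which is at most the global degree.
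\end{proof}

\subsection{The choice of the flag}

We use Ax's theorem \cite{Ax72} in the following form. Let $U\subseteq\fg$ be a subspace, let $A$ be an irreducible analytic germ in a translate of $\exp U$, and let $Y$ be its Zariski closure. Then $\dim Y-\dim A\geq\dim(\fg_Y+U)/U$.

For an irreducible $W$, let $\rk_W(U)$ be the generic rank of $T_wW\to\fg/U$. Ax's theorem has the well-known consequence
\begin{equation}\label{eq:ax}
\rk_W(U)=\min_T\big\{r_W(T)+\dim(\ft+U)/U\big\},
\end{equation}
where $T$ runs over the connected subgroups. The inequality $\leq$ is linear algebra. For the other, let $A$ be the germ of $W\cap(w+\exp U)$ at a very general $w$, and take $T=G_Y$. Then $\dim A=\dim W-\rk_W(U)$ and $\dim Y\leq\dim W-r_W(T)$.

Now fix $W$ with $G_W=G$. Write $r=r_W$ and $\bar r(T)=r(T)+\dim T$. On the lattice of connected subgroups, $r$ is non-increasing and $\bar r$ is non-decreasing. Both are submodular, because $r(T)=\dim W-\dim(T_wW\cap\ft)$ for very general $w$. Call $T$ \emph{flat} if $r(T')>r(T)$ for all $T'\subsetneq T$. Call it \emph{essential} if it is flat and $\bar r(T')>\bar r(T)$ for all $T'\supsetneq T$. Thus $0$ is flat and $G$ is essential. In the next proof, intersections mean their identity components.

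\begin{lem}\label{lem:essential}
There are finitely many essential subgroups. Moreover, let $P\subseteq T\subseteq Q$ with $P$ flat and $Q$ essential. Then there are connected subgroups $P\subseteq T_1\subseteq T$ and $T_1\subseteq T_2\subseteq Q$ such that $r(T_1)=r(T)$, $\bar r(T_2)=\bar r(T_1)$, and $T_2$ is essential.
\end{lem}

\begin{proof}
By \eqref{eq:ax}, the Zariski closed set $\{U:\rk_W(U)\leq a\}$ in a Grassmannian is a countable union of closed sets indexed by the $T$. Finitely many of them suffice. So the minimum in \eqref{eq:ax} is always attained in one finite set $\mathcal T$. If $T$ is essential, take $U=\ft$ and a minimizing $T'\in\mathcal T$. Then
\[
r(T)\leq r(T\cap T')\leq r(T')+\dim T'/(T\cap T')=r(T).
\]
Flatness gives $T\subseteq T'$. Then $\bar r(T')=\bar r(T)$, so $T=T'\in\mathcal T$.

For the second statement, we first note a consequence of submodularity. If $P'$ is flat, $P',T'\subseteq T''$ and $r(T')=r(T'')$, then $r(P'\cap T')\leq r(P')$, so $P'\subseteq T'$.

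Take $T_1\subseteq T$ minimal with $r(T_1)=r(T)$. It is flat, and it contains $P$ by this observation. Take $T_2\supseteq T_1$ maximal with $\bar r(T_2)=\bar r(T_1)$. Since $\bar r(T_2\cap Q)=\bar r(T_2)$, submodularity gives $\bar r(T_2+Q)\leq\bar r(Q)$, so $T_2\subseteq Q$. If $T'\subseteq T_2$ and $r(T')=r(T_2)$, the observation gives $T_1\subseteq T'$. Hence $\bar r(T')=\bar r(T_2)$ and $T'=T_2$. So $T_2$ is flat, and it is essential by maximality.
\end{proof}

The next proposition shows that the upper bound in Lemma~\ref{lem:degree} is attained. For non-degenerate $W$ the trivial flag suffices, and estimates of that kind are due to Habegger \cite{Hab09}. The minimization over weights is modeled on the optimality criterion for valuated matroid intersection \cite{Mur96}.

\begin{prop}\label{prop:flag}
Let $W$ be fixed and irreducible of dimension $k\geq1$, with $G_W=G$. Let $H$ be a sequence of subgroups of codimension $k$ with $r_W(H)=k$. Along a subsequence, there are a fixed flag and weights with $\lambda_i/\lambda_{i+1}\to\infty$ for all $i<m$ such that
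\[
\deg(W\to G/H)\gg\big(\|\omega_{G,H}\|_\lambda\vol_\lambda W\big)^\kappa .
\]
\end{prop}

\begin{proof}
Put $\omega=\omega_{G,H}$ and $\Psi(\lambda)=\|\omega\|_\lambda\vol_\lambda W$. Fix a very general $w\in W$ and a generator $\theta$ of $\bigwedge^kT_wW$. Then $\omega(\theta)\neq0$. By Lemma~\ref{lem:degree}(2), it suffices to find $\lambda$ with $|\omega(\theta)|\gg\Psi(\lambda)$.

Consider all weighted flags whose nonzero members are essential. They have finitely many underlying flags, so $\inf\Psi>0$ by \eqref{eq:theta}. Choose $\lambda$ with $\Psi(\lambda)\leq2\inf\Psi$. We may assume that the flag is fixed, and that each ratio $\lambda_i/\lambda_{i+1}$ is bounded or tends to infinity. Merge the steps whose ratio is bounded. All remaining ratios tend to infinity, and for a fixed $C$ we have
\begin{equation}\label{eq:minimal}
\Psi(\lambda)\leq C\inf\Psi .
\end{equation}

We may assume that $(D_\lambda^{-1})^*\omega/\|\omega\|_\lambda$ converges to a decomposable form $\eta$ with $|\eta|=1$. Write $\eta=p^*(\det)$ for a linear map $p:\fg\to\C^k$. Let $\Theta_i$ be the image of $T_wW\cap\fg_{i-1}$ in $\fa_i$. Then $D_\lambda\theta/\vol_\lambda W$ converges to a generator of $\bigwedge^k(\Theta_1\oplus\dots\oplus\Theta_m)$. So we are done if $\dim p(\bigoplus\Theta_i)=k$. Suppose that this dimension is smaller.

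For $i=m,\dots,1$ we choose connected subgroups $G_i\subseteq T_i\subseteq G_{i-1}$, and write $\ft_i\subseteq\fa_i$ for the Lie algebra of $T_i/G_i$, so that
\begin{equation}\label{eq:step}
\dim p(\Theta_{\leq i}+\ft_{>i})\geq r(T_i)-r(G_{i-1})+\dim p(\Theta_{<i}+\ft_{\geq i}).
\end{equation}
Here the subscripts indicate sums over a range of indices. Let $F$ be the component through $q_i(w)$ of the fiber of $W/G_i\to W/G_{i-1}$. Its tangent space there is $\Theta_i$, and $r_F(T/G_i)=r(T)-r(G_{i-1})$ for $G_i\subseteq T\subseteq G_{i-1}$. The space $\Theta_{<i}$ depends only on $q_{i-1}(w)$. As $w$ is very general, the left side of \eqref{eq:step} has its generic value. Hence \eqref{eq:ax}, applied to $F$ and
\[
U=\{v\in\fa_i:p(v)\in p(\Theta_{<i}+\ft_{>i})\},
\]
provides $T_i$. Neither replacement in Lemma~\ref{lem:essential} increases the right side of \eqref{eq:step}, so we may take $T_i$ essential.

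Put $\ft=\bigoplus\ft_i$ and $b=\sum_i(r(G_i)-r(T_i))$. Adding the inequalities \eqref{eq:step} gives $\dim p(\ft)<b$. Refine the flag by inserting the $T_i$, and divide the weight on each $\ft_i$ by a fixed number $R>C$. For large $n$ this gives a weighted flag $\lambda'$ of the allowed kind, with $\vol_{\lambda'}W=R^{-b}\vol_\lambda W$. The form $\eta$ vanishes whenever $b$ of its arguments lie in $\ft$. So $\|\omega\|_{\lambda'}/\|\omega\|_\lambda$ has a limit that is at most $R^{b-1}$. Thus $\lim\Psi(\lambda')/\Psi(\lambda)\leq1/R$, contradicting \eqref{eq:minimal}.
\end{proof}

\section{Likely Intersections with Algebraic Subgroups}\label{sec:likely}

In this section, we first collect consequences of Theorem~\ref{thm:zp} and of o-minimality. We then prove Theorems~\ref{thm:surj} and~\ref{thm:converse}.

\subsection{Preliminaries on Zilber--Pink in families}

Let $Y$ be bounded and irreducible. A sequence of subsets $\Sigma\subseteq Y$ is \emph{boundedly dense} if it has no subsequence contained in a bounded sequence of proper closed subsets of $Y$. The following lemma uses the standard passage to fiber powers to make Theorem~\ref{thm:zp} uniform; such uniformity goes back to Zilber \cite{Zil02}.

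\begin{lem}\label{lem:uniform}
Let $\Sigma\subseteq Y$ be boundedly dense and contained in a coset of $H$, and put $T=G_Y$. Then $r_Y(H)=r_T(H)$ along a subsequence. If $\Sigma$ is an irreducible subvariety $F$, then for each fixed quotient map $q$ we have, along a subsequence,
\begin{equation}\label{eq:defect}
\dim q(Y)-\dim q(F)\geq\dim q(G_Y)-\dim q(G_F).
\end{equation}
\end{lem}

\begin{proof}
Translate so that $0\in\Sigma$. We may assume that the $Y$ are the fibers over a generic sequence in a family $(Y_p)_{p\in P}$ of fixed class, so that $T$ is fixed. Fix $b>\dim P$, and let $X\subseteq T^b$ be the closure of $\bigcup_pY_p^b$. It is irreducible, and $\langle X\rangle=T^b$. Let $E$ be given by Theorem~\ref{thm:zp} for $X$. For large $n$ we have $Y^b\not\subseteq E$. Choosing coordinates one at a time by bounded density, we find a point of $\Sigma^b$ outside $E$. Therefore
\[
b\,r_T(H)=r_X(H^b)\leq\dim P+b\,r_Y(H),
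\]
which proves the first statement.

Apply this to $q(F)$, the closure of $q(Y)$, and the subgroup $q(G_F)$. We find that $q(Y)$ dominates a coset of $q(G_Y)/q(G_F)$. The set $q(F)$ lies in one fiber. Being boundedly dense, it is not contained in the critical locus. This gives \eqref{eq:defect}.
\end{proof}

\subsection{Preliminaries on arcs}

\emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM96}. The members of a definable family have boundedly many connected components. Taking general linear sections, we see that the complex algebraic members of such a family have bounded degree.

An \emph{arc} in $G$ is a germ $x(t)$, for small $t>0$, given by convergent Puiseux series. In a torus we write, in multiplicative coordinates,
\[
x(t)=c\,t^{\nu}(1+o(1)),\qquad c\in G,\quad\nu\in X_*(G)_\Q .
\]
We call $c$ the \emph{leading coefficient} and $\nu$ the \emph{order} of $x$, and we measure $\nu$ in the maximum norm. In an abelian variety we put $c=\lim x(t)$ and $\nu=0$. For $s>0$, the arc $x(st)$ has leading coefficient $cs^\nu$. Constants in estimates $O(t^\epsilon)$ may depend on $n$.

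In the rest of this subsection, $G$ is a torus, $T$ is a fixed subtorus, $\rho:G\to G/T$ is the quotient map, and $g$ is a sequence of points. An arc is \emph{centered} if $\rho(x(t))\to\rho(g)$. A sequence of closed sets $F\subseteq G$ is \emph{tame} if there are neighborhoods $\Omega$ of $\rho(g)$ such that the sets $F\cap\rho^{-1}(\Omega)$ belong to one definable family.

For example, let $X$ be bounded and let $K$ be a sequence of subgroups containing $T$ and $g$. Near $\rho(g)$, the group $K/T$ is defined by linear equations in the logarithm. So $X\cap K$ is tame, although its degree may be unbounded. The irreducible analytic components of $X\cap K\cap\rho^{-1}(\Omega)$ are the closures of the connected components of its regular locus. They are therefore uniformly definable and bounded in number. Hence only boundedly many components of $X\cap K$ contain a centered arc, and any sequence of these components is tame.

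\begin{lem}\label{lem:leading}
Let $F$ be tame, and let $\Lambda(F)$ be the set of leading coefficients of centered arcs in $F$. Then $\Lambda(F)$ is closed and bounded, and $\dim q(\Lambda(F))\leq\dim q(F)$ for every quotient map $q$.
\end{lem}

\begin{proof}
We use the basic properties of initial varieties \cite[\S\S2.5, 2.6, 3.2]{MS15}. The leading coefficients of the arcs in $F$ of order $\nu$ form the initial variety $\mathrm{in}_\nu F$, whose dimension is at most $\dim F$. It depends only on the relatively open cone of a finite rational fan that contains $\nu$. Hence
\[
\Lambda(F)=(T+g)\cap\bigcup_{\nu\in X_*(T)_\R}\mathrm{in}_\nu F
\]
is closed. The dimension bound follows from the same facts for $\overline{q(F)}$.

A point of $T+g$ lies in $\Lambda(F)$ if and only if it is a limit point of $t^{-\nu}F$ as $t\to0^+$, for some $\nu\in X_*(T)_\R$. This condition involves only $F\cap\rho^{-1}(\Omega)$. So the sets $\Lambda(F)$ lie in a definable family, and they are bounded.
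\end{proof}

\begin{lem}\label{lem:loj}
Let $X$ be defined by boundedly many Laurent polynomials $P_j$ of bounded degree, and let $K$ contain $T$ and $g$. For each fixed $\epsilon>0$ there is a fixed $\epsilon'>0$ with the following property. Let $x$ be a centered arc whose order satisfies $|\nu|\leq\epsilon'$. Suppose that all $P_j(x(t))$ are $O(t^\epsilon)$, and that the image of $x(t)$ in $G/K$ is within $O(t^\epsilon)$ of the identity. Then $X\cap K$ contains an arc $\tilde x$ with $\tilde x/x=1+O(t^{\epsilon'})$.
\end{lem}

\begin{proof}
Embed $G$ as a closed subset of affine space by $z\mapsto(z,z^{-1})$. Let $A$ be the preimage under $\rho$ of a small closed ball around $\rho(g)$. On $A$ put
\[
\varphi(z)=\sum_j|P_j(z)|+\dist\big(\log\rho(z-g),\ \fk/\ft\big).
\]
The zero set $A_0$ of $\varphi$ lies in $X\cap K$. Let $\mu(R)$ be the minimum of $\varphi$ on the compact set $\{z\in A:|z|\leq R,\ \dist(z,A_0)\geq1/R\}$, or $1$ if this set is empty. The positive functions $\mu$ lie in one family definable in the polynomially bounded structure $\R_{\mathrm{an}}$. In such a family only finitely many growth exponents occur \cite[Proposition 5.2]{Mil94}. So for a fixed $M$ and each $n$, we have $\mu(R)\geq R^{-M}$ when $R$ is large.

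Put $\epsilon'=\epsilon/4M$ and $R=t^{-2\epsilon'}$. For small $t$ we have $|x(t)|\leq R$ and $\varphi(x(t))<R^{-M}$. Hence $\dist(x(t),A_0)<t^{2\epsilon'}$. Definable choice in $\R_{\mathrm{an}}$ gives the required Puiseux arc.
\end{proof}

\subsection{Surjectivity}

We perturb a bad fiber to a general one and follow its points back. If all of them are lost, a positive proportion is lost along one bounded variety. Proposition~\ref{prop:flag} will show that this forces $H$ into a fixed proper subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
Suppose that the theorem fails. As there are countably many subgroups, we obtain a sequence of counterexamples $(W,W',H)$ such that
\begin{equation}\label{eq:strict}
\text{no subsequence of the $H$ lies in a fixed proper subgroup.}
\end{equation}
After a translation, $W\cap H\subseteq W'$. We may assume that $k=\codim H\geq1$ is fixed. Passing to very general linear sections, we may also assume that $\dim W=k$, and then that the class of $W$ is fixed. Put $r=r_W$. Let $\pi:G\to B=G/H$ be the quotient map, and let $N=\deg(\pi|_W)$. Proposition~\ref{prop:flag}, applied to a fixed variety of the same class, gives a flag and weights with $\lambda_i/\lambda_{i+1}\to\infty$ and
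\begin{equation}\label{eq:lower}
N^{1/\kappa}\gg\|\omega_{G,H}\|_\lambda\vol_\lambda W .
\end{equation}

\smallskip
{\bf Step 1: Branches.}
For each $n$ choose a very general vector $u$. Put $y(t)=\exp(tu)$ if $B$ is abelian, and $y(t)=(1+tu_1,\dots,1+tu_k)$ if $B=\Gm^k$. The fiber of $\pi|_W$ over $y(t)$ consists of $N$ arcs $w$, which we call \emph{branches}. Let $c_w$ and $\nu_w$ be their leading coefficients and orders. Let $\gamma_w\subseteq G\times\Gm$ be the Zariski closure of
\[
\{(c_ws^{\nu_w},s):s>0\}.
\]
It is an irreducible curve in $H\times\Gm$, because $y(t)$ tends to the identity.

There is a fixed $C$ such that, for all $c\in G$ and $s>0$,
\begin{equation}\label{eq:mult}
\#\{w:c_ws^{\nu_w}=c\}\leq C .
\end{equation}
Indeed, let $\mathcal D\subseteq\fg$ be the set of vectors within distance $1$ of $X_*(G)_\R$, this space being $0$ in the abelian case. The exponential is definable on $\mathcal D$. For a branch in \eqref{eq:mult}, write $w(st)=c+\exp v_w(t)$ with $v_w(t)=\nu_w\log t+o(1)$. Then $d\pi(v_w(t))$ tends to $0$, so it equals $\log y(st)$. For one small $t$, the $v_w(t)$ are thus distinct isolated points of
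\[
\{v\in\mathcal D:c+\exp v\in W,\ d\pi(v)=\log y(st)\}.
\]
These sets lie in a definable family, which proves \eqref{eq:mult}.

\smallskip
{\bf Step 2: A bounded variety containing many branches.}
Among all subsequences, choose a bounded irreducible $\cY\subseteq G\times\Gm$ of least dimension that contains $\gamma_w$ for $\gg N$ branches $w$. We keep only these branches. By minimality,
\begin{equation}\label{eq:dense}
\text{a bounded closed $\cY'\subsetneq\cY$ contains $\gamma_w$ for only $o(N)$ branches.}
\end{equation}
Let $Y$ be the closure of the projection of $\cY$ to $G$. We may assume that $T=G_Y$ is fixed. Then $Y\subseteq T+g$ for some $g\in H$. Each remaining branch has $c_ws^{\nu_w}\in T+g$ for all $s>0$, so its image in $G/T$ tends to that of $g$. Put
\[
K=H+T,\qquad S=\pi(T),\qquad j_i=\codim(K+G_i),\qquad d_i=r(G_i)-j_i .
\]
We may assume that these integers are fixed. Note that $\dim S=d_m$. We claim that
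\begin{equation}\label{eq:dims}
\dim(q_i\times\id)(\cY)\leq d_i+1\qquad(0\leq i\leq m).
\end{equation}

Let $F_t$ be the fiber of $W\to G/K$ over the image of $y(t)$. The map $W/G_i\to G/(K+G_i)$ is dominant and $u$ is very general. So $\dim q_i(F_t)\leq d_i$ for small complex $t\neq0$. Over a small neighborhood of the image of $g$ in $G/T$, and for small $t$, the family $F_t$ is cut out of $W$ by linear equations in logarithms. It is therefore uniformly definable there.

If $G$ is abelian, the limit $F_0$ of the $F_t$ is algebraic, with $\dim q_i(F_0)\leq d_i$. The sets $F_0\cap(T+g)$ lie in a definable family, so they are bounded. They contain the $c_w$, and hence contain $Y$ by \eqref{eq:dense}. This proves \eqref{eq:dims}, and also gives $\dim Y\leq d_m$.

If $G$ is a torus, let $\mathcal F\subseteq G\times\Gm^2$ be the Zariski closure of the set of points $(x,t,1+t)$ with $x\in F_t$ and $t\neq0$ small. It is tame for the subtorus $T\times\Gm\times\{1\}$ and the point $(g,1,1)$. The centered arc $(w(st),st,1+st)$ has leading coefficient $(c_ws^{\nu_w},s,1)$. By Lemma~\ref{lem:leading} and \eqref{eq:dense}, we get $\cY\times\{1\}\subseteq\Lambda(\mathcal F)$, and \eqref{eq:dims} follows.

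By Lemma~\ref{lem:uniform}, the map $\cY\to S$ induced by $\pi$ is dominant. Discard the $o(N)$ branches for which $\gamma_w$ lies in its critical locus. Each remaining $\gamma_w$ lies in a fiber of this map, so \eqref{eq:dims} gives $\dim\cY=d_m+1$. Near a general point of $\gamma_w$, the fiber is then the smooth curve $\gamma_w$ itself.

\smallskip
{\bf Step 3: Comparison of degrees.}
Choose a general $s>0$, and let $\cY_s\subseteq T+g$ be the fiber of $\cY$ over $s$. Put $e_i=\dim q_i(\cY_s)$. Then $e_i\leq d_i$ and $e_m=d_m$. The map $\cY_s\to S$ is \'etale at the points $c_ws^{\nu_w}$, which all lie over $0$. By \eqref{eq:mult} and Lemma~\ref{lem:degree}(1), applied to the components of $\cY_s$,
\[
N^{1/\kappa}\ll\|\omega_{T,H}\|_\lambda\,\lambda^{[e]} .
\]
On the other hand, \eqref{eq:lower}, Lemma~\ref{lem:forms}(1) and \eqref{eq:graded} give
\begin{equation}\label{eq:compare}
N^{1/\kappa}\gg\|\omega_{T,H}\|_\lambda\,\lambda^{[d]}\prod_i|\omega_{A_i,K_i}| .
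\end{equation}
Therefore
\[
\prod_i|\omega_{A_i,K_i}|\cdot\prod_{i<m}(\lambda_i/\lambda_{i+1})^{d_i-e_i}\ll1 .
\]
By Lemma~\ref{lem:forms}(2), the factors $|\omega_{A_i,K_i}|$ are bounded away from $0$. Hence $e_i=d_i$ for all $i$, and we may assume that \emph{all the groups $K_i$ are fixed}. In particular,
\begin{equation}\label{eq:rY}
d_i\leq r_Y(G_i)\leq d_i+1 .
\end{equation}
The groups $(K+G_i)\cap G_{i-1}$ are fixed; let $Q_i$ be their identity components. Moreover, $K$ has boundedly many components. So \eqref{eq:strict} also holds for its identity component $K^0$.

\smallskip
{\bf Step 4: The case $\dim Y=d_m$.}
Here $\cY=Y\times\Gm$. By the end of Step~2, each $\gamma_w$ has the form $\{c_w\}\times\Gm$, so $\nu_w=0$. Thus $c_w\in W\cap H\subseteq W'$, and $Y\subseteq W'$ by \eqref{eq:dense}. Hence $d_m<k$, that is, $j_m>0$.

Let $l$ be the least index with $j_l>0$. By \eqref{eq:rY}, we have $Y/G_{l-1}=W/G_{l-1}$. Since $G_W=G$, this gives $T+G_{l-1}=G$. As $T\subseteq K$, it follows that
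\[
K+G_l=T+\big((K+G_l)\cap G_{l-1}\big).
\]
This is a fixed proper subgroup containing $H$, contrary to \eqref{eq:strict}. The proof is now complete for abelian varieties.

\smallskip
{\bf Step 5: The case $\dim Y=d_m+1$.}
Now $G$ is a torus, and the branches go to infinity. Let $l\geq1$ be the least index with $r_Y(G_l)=d_l+1$. By \eqref{eq:rY}, $\vol_\lambda Y\leq\lambda_l\,\lambda^{[d]}$. Let $q:G\to G/Q_l$ be the quotient map, and put $X=W/Q_l$.

We first show that $q(\nu_w)$ is small. Let $\chi$ be a fixed nontrivial character of $G/G_{l-1}$. Suppose that a curve $\gamma=\gamma_w$ has degree $b$ over $\Gm$. Then $\chi|_\gamma$ has degree $b|\chi(\nu_w)|$, and by \eqref{eq:mult} at most $Cb$ branches give the curve $\gamma$. If $\chi(\nu_w)\neq0$, the map $(\pi,\chi):\cY\to S\times\Gm$ is \'etale at a general point of $\gamma$. Also, $\cY\to Y$ has bounded degree. Lemma~\ref{lem:degree}(1), applied to $H\cap\ker\chi$, and \eqref{eq:compare} now give
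\[
\sum_w|\chi(\nu_w)|\ll\deg\big((\pi,\chi)|_Y\big)\ll\|\omega_{T,H}\|_\lambda\,\lambda_{l-1}^{-1}\vol_\lambda Y\ll\frac{\lambda_l}{\lambda_{l-1}}\,N=o(N).
\]
Since $T\subseteq K$, the fixed map $q(T)\to G/G_{l-1}$ has finite kernel, and we know that $\nu_w\in X_*(T)_\Q$. After discarding $o(N)$ branches, we may therefore assume that $q(\nu_w)\to0$ uniformly in $w$.

\begin{claim}\label{claim:lift}
Let $X'\subseteq X$ be defined by boundedly many Laurent polynomials of bounded degree. Suppose that these are $O(t^\epsilon)$ on $q(w(t))$ for $\gg N$ branches, where $0<\epsilon\leq1$ is fixed. Along a subsequence, there are then a fixed $\epsilon'>0$ and a component $F$ of $X'\cap q(K)$ such that, for $\gg N$ of these branches, $F$ contains an arc $x_w$ with $x_w/q(w)=1+O(t^{\epsilon'})$. Moreover,
\[
X'=X,\qquad\dim F=d_{l-1},\qquad\dim X=d_{l-1}+j_l .
\]
\end{claim}

\begin{proof}[Proof of the Claim]
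Lemma~\ref{lem:loj} gives centered arcs $x_w$ in $X'\cap q(K)$. They lie in boundedly many components, so one tame component $F$ contains $\gg N$ of them. By \eqref{eq:dense}, we have $q(Y)\subseteq\Lambda(F)$. Lemma~\ref{lem:leading} then gives $\dim q_i(F)\geq d_i$ for $i<l$, where $q_i$ also denotes the induced map on $G/Q_l$.

Choose a bounded irreducible $F^*$ with $F\subseteq F^*\subseteq X'$, of least dimension among all subsequences. Then $F$ is boundedly dense in $F^*$. Let $P\subseteq P^*$ be the preimages in $G$ of the subgroups generated by $F-F$ and $F^*-F^*$. We may assume that $P^*$ is fixed. We have $Q_l\subseteq P\subseteq K^0+G_l$.

We show by induction on $i\leq l$ that $K^0\subseteq P+G_{i-1}$. This is trivial for $i=1$. If it holds for $i$, then $K^0+G_i=P+Q_i$. The fixed group $P^*+Q_i$ thus contains $K^0$, so it equals $G$. If $i<l$, then \eqref{eq:defect} gives
\[
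r(G_i)\geq\dim q_i(F^*)\geq\dim q_i(F)+\dim\frac{q_i(P^*)}{q_i(P)}\geq d_i+\dim\frac{P^*+Q_i}{P+Q_i}=d_i+j_i .
\]
The two ends are equal. So $F^*$ dominates $W/G_i$, whence $q_i(P^*)=G/G_i$ and $\codim(P+G_i)=j_i$. This says that $P+G_i=K^0+G_i$, which completes the induction.

For $i=l$, the same two identities read $P=K^0+G_l$ and $P^*=G$. Using \eqref{eq:defect} once more, we get
\[
\dim F^*\geq\dim F+j_l\geq d_{l-1}+j_l=r(G_{l-1})+\dim G_{l-1}/Q_l\geq\dim X .
\]
Since $F^*\subseteq X'\subseteq X$, equality holds throughout.
\end{proof}

Apply the claim with $X'=X$ and $\epsilon=1$, and keep the resulting $F$, $\epsilon'$ and branches. Put $b=d_l-d_{l-1}$, so that $r(G_l)=\dim X+b$. We have $\dim q(Y)=r_Y(G_{l-1})=d_{l-1}$ and $r_Y(G_l)=d_l+1$. So we can choose coordinates $\xi=(\xi_0,\dots,\xi_b)$ among those of $G/G_l$ with
\begin{equation}\label{eq:toobig}
\dim(q,\xi)(Y)=d_l+1 .
\end{equation}
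The closure of $(q,\xi)(W)$ is a bounded proper subset of $X\times\Gm^{b+1}$. Hence there is a nontrivial relation
\begin{equation}\label{eq:relation}
\sum_{\alpha\in I}h_\alpha(q(x))\,\xi(x)^\alpha=0\qquad(x\in W),
\end{equation}
where $I$ is a fixed finite set, and the $h_\alpha$ are Laurent polynomials of bounded degree that do not vanish identically on $X$.

For each $\alpha$, we have $h_\alpha(q(w(t)))=O(t^{\epsilon'/2})$ for only $o(N)$ branches. Otherwise the claim would apply to the proper subset $X\cap\{h_\alpha=0\}$. Discard these branches. Since $q(\nu_w)\to0$, we have
\[
h_\alpha(x_w)-h_\alpha(q(w))=O(t^{\epsilon'/2})
\]
for large $n$. So $h_\alpha(x_w)$ and $h_\alpha(q(w))$ have the same nonzero leading term.

Let $\widetilde F\subseteq(G/Q_l)\times\Gm^I$ be the graph of $(h_\alpha)$ over the part of $F$ where no $h_\alpha$ vanishes. It is closed, and tame for the subtorus $q(T)\times\Gm^I$. By Lemma~\ref{lem:leading}, $\Lambda(\widetilde F)$ is bounded of dimension at most $d_{l-1}$. Now substitute $x=w(st)$ in \eqref{eq:relation} and take the terms of lowest order. We find that $(q,\xi)(c_ws^{\nu_w})$ lies in the set of $(z,\xi)$ such that
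\[
\sum_{\alpha\in I'}\eta_\alpha\xi^\alpha=0\quad\text{for some }(z,\eta)\in\Lambda(\widetilde F)\text{ and some }\emptyset\neq I'\subseteq I .
\]
The closure of this set is bounded, of dimension at most $d_{l-1}+b=d_l$. By \eqref{eq:dense} it contains $(q,\xi)(Y)$. This contradicts \eqref{eq:toobig}.
\end{proof}

\subsection{Intersections with torsion cosets}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Translating by a torsion point, we may regard $\langle W\rangle$ as the ambient group $G$. The components of its intersections with subgroups are then torsion cosets. If the theorem fails, we obtain a sequence of torsion cosets $\Phi$ of connected subgroups $H$ such that
\[
r_W(H)=\codim H,\qquad\Phi\cap W\subseteq W',
\]
and no subsequence of the $\Phi$ lies in a fixed proper torsion coset. We may assume that $k=\codim H\geq1$ is fixed. Replacing $W$ by a very general linear section, we may assume that $\dim W=k$. We still have $\langle W\rangle=G$.

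Call a fixed connected subgroup $T$ \emph{admissible} if, along a subsequence, $r_W(T)=\codim(H+T)$ and there are points $x\in\Phi$ whose images form a generic sequence in $W/T$. The group $G$ is admissible. Let $T$ be a minimal admissible subgroup.

Let $F$ be a component of $W\cap(T+x)$. By Stein factorization, the components of the general fibers of $W\to W/T$ form one irreducible family. So for large $n$ we have $F\not\subseteq W'$, and $F$ has the class of a component of a very general fiber. The map to $G/H$ is generically finite on such a component, and hence on $F$. Since $\dim F=k-r_W(T)=r_T(H)$, the variety $F-x$ dominates $T/(T\cap H)$.

We claim that $G_F=T$. Indeed, $G_F$ is fixed, $r_W(G_F)=r_W(T)$, and $G_F+(T\cap H)=T$. We can thus move $x$ by an element of $T\cap H$ into $F+G_F$. Its images then form a generic sequence in $W/G_F$, because $W/G_F\to W/T$ is generically finite. So $G_F$ is admissible, and it equals $T$ by minimality.

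The set $(F\setminus W')-x$ does not meet $T\cap H$. By Theorem~\ref{thm:surj}, applied in $T$, we may assume that $T\cap H$ lies in a fixed proper subgroup of $T$. Let $T_1$ be the identity component of that subgroup. We show that $T_1$ is admissible, which is a contradiction.

The variety $F-x$ dominates $T/T_1$, so $W/T_1$ is the full preimage of $W/T$. Also $\dim(T\cap H)=\dim(T_1\cap H)$. Hence
\[
r_W(T_1)=r_W(T)+\dim T/T_1=\codim(H+T_1).
\]
Denote images modulo $T_1$ by bars, so that $\bar T\cap\bar H$ is finite. We may assume that the $\bar x$ form a generic sequence in an irreducible $X\subseteq W/T_1$, which then dominates $W/T$. Let $\langle X\rangle$ be a coset of the connected subgroup $P$. Since $\langle W\rangle=G$, we have $P+\bar T=\bar G$. Theorem~\ref{thm:zp} gives the first inequality in
\[
\dim P-\dim(P\cap\bar H)\leq\dim X\leq r_W(T)+\dim(P\cap\bar T)=\dim P-\dim\bar H .
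\]
Hence $\bar H\subseteq P$, and so $\bar\Phi\subseteq\langle X\rangle$. By the choice of the $\Phi$, this forces $P=\bar G$. Thus $\dim X\geq\codim\bar H=r_W(T_1)$, so $X=W/T_1$ and $T_1$ is admissible.
\end{proof}

\section{Return Sets of Subvarieties}\label{sec:return}

In this section, we turn the conditions in Theorems~\ref{thm:zp} and~\ref{thm:converse} into conditions on recurrences. We use freely the Skolem--Mahler--Lech theorem, by which the zero set of a complex linear recurrence sequence is a finite union of arithmetic progressions.

\subsection{Preliminaries on linear recurrences}

The first lemma contains \cite[Proposition 1.15]{YZ26} for the field $\Q$.

\begin{lem}\label{lem:projective}
Let $a=(a_0,\dots,a_r)$ be a vector of recurrences, and let $M\geq1$. Assign to $n$ the reduction of $[a(n)]$ in $\P^r(\Z/M\Z)$, or a separate symbol if $a(n)=0$. This function of $n$ is eventually periodic.
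\end{lem}

\begin{proof}
We may assume that $M$ is a power of a prime $\ell$. Passing to residue classes, we may assume that no quotient of distinct nonzero characteristic roots is a root of unity, and that $a$ is not eventually zero. Work in $\overline\Q_\ell$, and let $\alpha$ be a root of largest absolute value that occurs in $a$. Then
\[
a(n)=\alpha^n\big(b(n)+O(\delta^n)\big),\qquad b(n)=\sum_iP_i(n)\beta_i^n,
\]
where $\delta<1$, $|\beta_i|=1$, and the $P_i$ are nonzero vectors of polynomials.

A non-degenerate algebraic linear recurrence sequence $u$ with a root of absolute value at least $1$ satisfies $|u(n)|\geq e^{-\epsilon n}$, for each $\epsilon>0$ and all large $n$. This is a standard consequence of the Subspace Theorem; see \cite[Lemma 4.1]{Xia21}. Applying it to a nonzero coordinate of $b$, we see that the distance between $[a(n)]$ and $[b(n)]$ tends to $0$.

On each of finitely many residue classes $n=n_0+n_1z$, the vector $b$ is a nonzero analytic function of $z\in\Z_\ell$. The map $[b]$ extends continuously across its finitely many zeros, so it is uniformly continuous. The lemma follows.
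\end{proof}

\begin{lem}\label{lem:lattice}
Finite unions of arithmetic progressions are GCD sets. Finite unions and finite intersections of GCD sets are GCD sets.
\end{lem}

\begin{proof}
The indicator function of a finite union of progressions is a recurrence, which gives the first statement. For the second, it suffices to treat the union of two basic sets $\{g_i\neq g_i'\}$, where $g_i$ and $g_i'$ are GCDs of recurrences. Products of such GCDs are again of this form.

The condition $g\neq g'$ is equivalent to $gg'\neq\gcd(g,g')^2$. So we may assume that $g_i'$ divides $g_i$. Adding the indicator function of $\{g_i'=0\}$ to both lists of recurrences, we may also assume that $g_i'$ never vanishes. The union is then $\{g_1g_2\neq g_1'g_2'\}$.
\end{proof}

Let $G$ be a semiabelian variety. Any endomorphism has the form $f(x)=\phi(x)+a$ with $\phi$ a homomorphism. Define $\pi_n:G^3\to G$ by
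\[
\pi_n(z,u,v)=\phi^n(z)+(1+\phi+\dots+\phi^{n-1})(u)-v,
\]
and put $H_n=\ker\pi_n$. For $W\subseteq G^3$, let $R(W)=\{n:H_n\cap W\neq\emptyset\}$. Then
\[
R_f(Z,V)=R(Z\times\{a\}\times V).
\]
For a closed irreducible $X\subseteq G^3$, let
\[
L(X)=\{n:H_n\cap\langle X\rangle\neq\emptyset\ \text{ and }\ r_X(H_n)=r_{\langle X\rangle}(H_n)\}.
\]

\begin{lem}\label{lem:likely}
The set $L(X)$ is a finite union of arithmetic progressions.
\end{lem}

\begin{proof}
At one very general point $x$, the number $r_X(H_n)$ is the rank of $d\pi_n$ on $T_xX$, for all $n$. The minors of this map are linear recurrence sequences, so the rank is eventually periodic. The same holds for $\langle X\rangle$.

Write $\langle X\rangle=T+\tau$, where $\tau$ is represented by $v/M$ with $v\in H_1(G^3,\Z)$. Let $P_n$ be the saturation of $\pi_nH_1(T,\Z)$ in $H_1(G,\Z)$. Then $H_n$ meets $\langle X\rangle$ if and only if $\pi_n(\tau)\in\pi_n(T)$, that is,
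\[
\pi_n(v)\in P_n+MH_1(G,\Z).
\]
On each of finitely many residue classes, and for large $n$, a fixed set of columns of the matrix of $\pi_n$ on $H_1(T,\Z)$ is a basis of $P_n\otimes\Q$. Lemma~\ref{lem:projective}, applied to their Pl\"ucker vector, shows that $P_n$ modulo $M$ is eventually periodic. So is $\pi_n(v)$ modulo $M$.
\end{proof}

\subsection{Complete varieties}

For $b\geq1$ and $j\geq0$, note that
\begin{equation}\label{eq:iterate}
j+bn\in R_f(Z,V)\iff n\in R_{f^b}(f^j(Z),V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The map $f$ sends each orbit into an orbit, and some iterate acts idempotently on the finite set of orbits. The sets $f^j(Z)$ are closed. By \eqref{eq:iterate}, we may thus assume that $Z$ lies in the union of the orbits $O$ with $f(O)\subseteq O$. Each such $O$ is a quotient of $G$, and hence a semiabelian variety. We apply the construction above to $f|_O$ and $W=(Z\cap O)\times\{a\}\times(V\cap O)$. The set $R_f(Z,V)$ is the union of the resulting sets $R(W)$.

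For a closed irreducible $Y\subseteq O^3$, Theorem~\ref{thm:zp} gives $R(Y)\subseteq L(Y)\cup R(Y\cap E)$ with $Y\not\subseteq E$. By induction on dimension, there are finitely many closed irreducible $Y_i\subseteq W$ with $R(W)\subseteq\bigcup L(Y_i)$. By Lemma~\ref{lem:likely}, it remains to show that $L(Y_i)\subseteq R_f(Z,V)$.

Let $n\in L(Y_i)$. The constructible set $\pi_n(Y_i)$ is Zariski dense in $\pi_n(\langle Y_i\rangle)$, which contains $0$. So $0$ lies in its Euclidean closure. Since $G\to O$ is open, there are $z_j\in Z$, $v_j\in V$ and $g_j\to0$ in $G$ with $f^n(z_j)=g_j\cdot v_j$. By compactness of $Z$ and $V$, we obtain $z\in Z$ and $v\in V$ with $f^n(z)=v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Parts (1) and (2) are special cases of the theorem. If $\mu:X'\to X$ is surjective and $\mu\circ f'=f\circ\mu$, then
\[
R_f(Z,V)=R_{f'}(\mu^{-1}(Z),\mu^{-1}(V)).
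\]
In (3), take for $X'$ a product of projective lines and elliptic curves. In (4), the normalization of $X$ is the image of an abelian variety under a finite map that is \'etale in codimension one \cite[Theorem 1.21]{GKP16}. This cover can be chosen so that $f$ lifts to it \cite{NZ10}.
\end{proof}

\subsection{Tori and constructible sets}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
We show, by induction on dimension, that $R(W)$ is a GCD set for every constructible $W\subseteq G^3$. By Lemma~\ref{lem:lattice}, we may assume that $W$ is a dense open subset of a closed irreducible $X$. Write $\langle X\rangle=T+\tau$ with $M\tau=0$. Let
\[
E=\bigcup_{j=1}^J(T_j+\tau_j),\qquad T_j\subsetneq T,
\]
contain the exceptional sets of Theorems~\ref{thm:zp} and~\ref{thm:converse} for $X$ and $X\setminus W$. Put
\[
R^*=L(X)\cap\bigcap_{j=1}^J\{n:J!\,(H_n\cap T)\not\subseteq T_j\},
\qquad
E^+=E\cup\bigcup_{j=1}^J\{x\in\langle X\rangle:J!\,Mx\in T_j\}.
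\]
The set $E^+$ is a finite union of proper torsion subcosets of $\langle X\rangle$, so $\dim(W\cap E^+)<\dim W$. We claim that
\begin{equation}\label{eq:decomp}
R(W)=R^*\cup R(W\cap E^+).
\end{equation}

Suppose that $H_n$ contains a point $x\in W\setminus E^+$. Then $n\in L(X)$ by Theorem~\ref{thm:zp}, and the point $Mx\in H_n\cap T$ shows that $n\in R^*$. Conversely, let $n\in R^*$. Each $H_n\cap T_j$ has index greater than $J$ in $H_n\cap T$. By Neumann's lemma \cite{Neu54}, a group is not covered by $J$ cosets of subgroups of index greater than $J$. So $H_n\cap\langle X\rangle\not\subseteq E$, and Theorem~\ref{thm:converse} gives $n\in R(W)$. This proves \eqref{eq:decomp}.

It remains to show that $R^*$ is a GCD set. Let $A(n)$ be the matrix of $\pi_n$ on $H_1(T,\Z)$; its entries are recurrences. Let $B_j$ be the matrix of the homomorphism $T\to T/T_j$, $x\mapsto J!\,x$, and let $A_j(n)$ be $A(n)$ with the rows of $B_j$ appended. Subgroups are the closures of their torsion points. Hence $J!\,(H_n\cap T)\subseteq T_j$ if and only if $A(n)$ and $A_j(n)$ have the same row lattice. This happens if and only if, for every $u$, their $u\times u$ minors have the same greatest common divisor. Lemmas~\ref{lem:lattice} and~\ref{lem:likely} finish the proof of the first part.

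For the converse, let $G_1$ be $\Gm$ or an elliptic curve. Consider a basic set $\{g\neq g'\}$ with $g=\gcd(a_i)$ and $g'=\gcd(b_j)$. Companion matrices give $A\in M_d(\Z)$ and $u\in\Z^d$ such that the $a_i(n)$ and $b_j(n)$ are among the coordinates of $A^nu$. Let $f$ be the endomorphism of $G_1^d$ given by $A$, and put
\[
Z=\{(u_1x,\dots,u_dx):x\in G_1\}.
\]
Let $V_a$ and $V_b$ be the subgroups on which the coordinates belonging to the $a_i$, respectively the $b_j$, are trivial. Let $V$ be their symmetric difference. Then $n\in R_f(Z,V)$ if and only if multiplication by $g(n)$ and by $g'(n)$ have different kernels on $G_1$, that is, $g(n)\neq g'(n)$. Products of these systems realize all GCD sets, with $Z$ closed and irreducible.

For $G_1=\Gm$, we add coordinates on which $f$ is the identity. Write $V=\bigcup_\alpha\{x\in V_\alpha:h_\alpha(x)\neq0\}$ with $V_\alpha$ closed. Replace $Z$ by $Z\times\Gm$, and $V$ by the closed set $\bigcup_\alpha\{(x,y):x\in V_\alpha,\ y=h_\alpha(x)\}$. Let $P_1,\dots,P_c$ be equations of the new $V$, scaled so that none is the constant $-1$. As in \cite{Bel26}, replace $V$ by the closed irreducible graph $\{y_i=1+P_i(x)\}$, and $Z$ by $Z\times\{1\}^c$. Finally, add further coordinates equal to $1$ on both $Z$ and $V$, until the dimension inequality holds. None of these steps changes the return set.
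\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ap}]
It suffices to treat a basic GCD set $\{g\neq g'\}$, defined by recurrences $a_i$ and $b_j$. It is the union, over all primes $\ell$, of the sets
\[
R_\ell=\{n:v_\ell(g(n))\neq v_\ell(g'(n))\}.
\]
Membership in $R_\ell$ means that the vector $(a_i(n),b_j(n))$ is nonzero, and that in its projective reduction modulo $\ell$ all the $a$-coordinates or all the $b$-coordinates vanish. So each $R_\ell$ is eventually periodic, by Lemma~\ref{lem:projective}.

Choose $n_0$ beyond which all our sequences satisfy one monic recurrence relation with last coefficient $c\neq0$. The previous paragraph deals with the finitely many primes dividing $c$. If $\ell\nmid c$, the sequences are periodic from $n_0$ on modulo every power of $\ell$. Let $n\geq n_0$ lie in $R_\ell$, and let $e$ be the smaller of the two valuations. Then $R_\ell$ contains the progression starting at $n$ whose difference is a common period modulo $\ell^{e+1}$.
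\end{proof}

\begin{thebibliography}{OAI26b}

\bibitem[AR04]{AR04} N. Ailon and Z. Rudnick, \emph{Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. 113 (2004).

\bibitem[Ax72]{Ax72} J. Ax, \emph{Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups}, Amer. J. Math. 94 (1972).

\bibitem[BCZ03]{BCZ03} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. 243 (2003).

\bibitem[BD22]{BD22} F. Barroero and G. A. Dill, \emph{On the Zilber--Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem[Bel26]{Bel26} J. Bell, \emph{An undecidable problem in dynamics}, arXiv:2610.22123.

\bibitem[BGT10]{BGT10} J. Bell, D. Ghioca and T. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010).

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

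\bibitem[DG25]{DG25} G. A. Dill and F. Gallinaro, \emph{Likely intersections in powers of the multiplicative group}, arXiv:2506.07550.

\bibitem[DM96]{DM96} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).

\bibitem[DO26]{DO26} G. A. Dill and N. Ottolini, \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379.

\bibitem[GKP16]{GKP16} D. Greb, S. Kebekus and T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[Hab09]{Hab09} P. Habegger, \emph{On the bounded height conjecture}, Int. Math. Res. Not. (2009).

\bibitem[HT17]{HT17} L.-C. Hsia and T. Tucker, \emph{Greatest common divisors of iterates of polynomials}, Algebra Number Theory 11 (2017).

\bibitem[Mil94]{Mil94} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994).

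\bibitem[MS15]{MS15} D. Maclagan and B. Sturmfels, \emph{Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.

\bibitem[Mur96]{Mur96} K. Murota, \emph{Valuated matroid intersection I: Optimality criteria}, SIAM J. Discrete Math. 9 (1996).

\bibitem[Neu54]{Neu54} B. H. Neumann, \emph{Groups covered by finitely many cosets}, Publ. Math. Debrecen 3 (1954).

\bibitem[NZ10]{NZ10} N. Nakayama and D.-Q. Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. 346 (2010).

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{The abelian Zilber--Pink conjecture}, OpenAI Math Release preprint, September 24, 2026.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, OpenAI Math Release preprint, December 11, 2026.

\bibitem[ST08]{ST08} B. Sturmfels and J. Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008).

\bibitem[Xia21]{Xia21} Z. Xiao, \emph{Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences}, arXiv:2110.01751.

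\bibitem[Xie23]{Xie23} J. Xie, \emph{Around the dynamical Mordell--Lang conjecture}, arXiv preprint, 2023.

\bibitem[YZ26]{YZ26} S. Yang and X. Zhong, \emph{Dynamical GCD problems and a variant of the dynamical Mordell--Lang conjecture}, arXiv:2602.18302.

\bibitem[Zha26]{Zha26} G.-R. Zhang, \emph{Rank-two recurrence results for polynomials and questions of dynamical Mordell--Lang type}, arXiv:2605.27058.

\bibitem[Zil02]{Zil02} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002).

\end{thebibliography}

\end{document}
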